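\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=420pt,hmarginratio=1:1]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vs}{v_{\star}}
\newcommand{\vi}{v_{\infty}}
\newcommand{\ms}{\mu_{\star}}
\newcommand{\ds}{\delta_{\star}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
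\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Sharp spatial decay of rotating waves]{Sharp Spatial Decay of Rotating Waves\\ in Reaction Diffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spatial decay of localized solutions of the rotating wave equation
\[
A\triangle v(x)+\langle Sx,\nabla v(x)\rangle+f(v(x))=0,\quad x\in\R^d,\ d\geqslant2,
\]
for skew-symmetric $S$ and an arbitrary matrix $A$ with spectrum in the open right half-plane. If the far-field dispersion relation has no real root, then every solution that stays close to the rest state at infinity decays at all rates below an explicit number $\ms$. When $Df$ is H\"older continuous, it decays at the rate $\ms$ itself, up to a power of $|x|$. Examples show that $\ms$ is optimal and that the condition on the dispersion relation cannot be dropped. We also prove that each nonconstant wave has an exact, finite decay rate, given by a complex root of the dispersion relation. For commensurable angular velocities, hence always for $d\leqslant3$, we obtain the leading term of the tail and matching upper and lower bounds. The results improve a theorem of Beyn and Otten, and they extend to eigenfunctions for all eigenvalues off the closed dispersion set.
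\end{abstract}
\maketitle

\section{Introduction}

This paper concerns rotating waves $u_\star(x,t)=\vs(e^{-tS}x)$ of the system
\[
u_t=A\triangle u+f(u),\qquad x\in\R^d,\ d\geqslant 2,\quad u(x,t)\in\R^N .
\]
Here $S\in\R^{d,d}$ is skew-symmetric, and the profile $\vs$ solves
\begin{equation}\label{eq:rw}
A\triangle v(x)+\langle Sx,\nabla v(x)\rangle+f(v(x))=0,\qquad x\in\R^d .
\end{equation}
Suppose that $\vs$ is close to a zero $\vi$ of $f$ for large $|x|$. How fast does it converge to $\vi$? The answer enters the stability theory of rotating waves \cite{BL} and governs the error made by computing on a bounded domain.

Extending \cite{Ot}, Beyn and Otten \cite[Theorem 2.8]{BO1} proved that $e^{\mu\sqrt{|x|^2+1}}(\vs-\vi)$ belongs to $W^{1,p}$ for
\begin{equation}\label{eq:old}
0\leqslant\mu\leqslant\varepsilon\,\frac{\sqrt{a_0b_0}}{a_{\max}\,p},\qquad 0<\varepsilon<1,\quad 1<p<\infty .
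\end{equation}
With $B=-Df(\vi)$, the constants are $a_0=\min\Re\spec A$, $b_0=\min\Re\spec B$ and $a_{\max}=\max|\spec A|$. Their theorem requires that $f\in C^2$, that $A$ is $L^p$-dissipative, that $B$ is strictly accretive, and that $A$ and $B$ are simultaneously diagonalizable. The last condition excludes, for example, two species with different diffusion constants and coupled linearized kinetics. Moreover, the admissible distance from $\vi$ at infinity tends to zero as $\varepsilon\to1$. The sequel \cite{BO2} obtains rates of the same form for eigenfunctions and adjoint eigenfunctions in a right half-plane. We know of no later improvement of the result for the profile.

We replace the three matrix conditions by a single nonresonance condition, and \eqref{eq:old} by the optimal rate
\[
\ms=\min\big\{|\Re\kappa| : \det(B-i\tau I-\kappa^2A)=0\ \text{for some }\tau\in\Gamma\big\}.
\]
Here $\Gamma$ is the closed additive group generated by the angular velocities of $S$. The rate does not depend on $p$, and the threshold at infinity does not depend on the rate. We then prove lower bounds, which identify the actual decay of each individual wave.

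Several of our tools are classical. Angular Fourier modes and the dispersion relation were used to locate essential spectrum in \cite{BL,Ot,BO2}, and spatial exponents are central to the theory of planar spirals in \cite{SS}. Conjugation by exponential weights goes back to Combes and Thomas \cite{CT} and Agmon \cite{Ag}. For scalar elliptic operators without drift, the algebraic determination of decay rates and the absence of superexponential decay are known from \cite{FHHH,HS}; see \cite{It} for complex eigenvalues. The tail $|x|^{-(d-1)/2}e^{-|x|}$ of scalar ground states appears in \cite{GNN}. Our Carleman estimates start from the usual commutator identity \cite[Chapter VIII]{Ho}. The difficulty specific to \eqref{eq:rw} is the unbounded drift. It produces infinitely many, possibly nondiagonalizable, matrix Helmholtz operators, and all estimates have to be uniform over this family.

\section{Assumptions and main results}

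\subsection{Assumptions and main results}

\begin{assumption}
The data of \eqref{eq:rw} satisfy
\begin{align}
&\Re\spec A>0,\tag{A1}\label{A1}\\
&S=-S^T\in\R^{d,d},\tag{A2}\label{A2}\\
&f\in C^1(\R^N,\R^N),\quad f(\vi)=0.\quad\text{We set }B:=-Df(\vi).\tag{A3}\label{A3}
\end{align}
\end{assumption}

After an orthogonal change of coordinates we have $S=\diag(\sigma_1J,\dots,\sigma_mJ,0)$ with $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\sigma_l>0$. Put $\sigma=(\sigma_1,\dots,\sigma_m)$ and
\[
\Gamma:=\overline{\{n\cdot\sigma: n\in\Z^m\}},\qquad M_\tau:=A^{-1}(B-i\tau I),\quad\tau\in\R .
\]
We allow $S=0$, in which case $\Gamma=\{0\}$. The group $\Gamma$ is discrete if the $\sigma_l$ are commensurable, in particular if $d\leqslant3$. Otherwise $\Gamma=\R$.

\begin{definition}
A \textbf{spatial exponent} at the frequency $\tau$ is a number $\kappa\in\C$ with $\Re\kappa\geqslant0$ and $\kappa^2\in\spec M_\tau$. We set
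\[
\M:=\{\Re\kappa:\kappa\text{ is a spatial exponent at some }\tau\in\Gamma\},\qquad \ms:=\min\M .
\]
\end{definition}

By Lemma \ref{lem:kernel} below, $\Re\kappa\to\infty$ as $|\tau|\to\infty$. Hence $\M$ is closed and the minimum exists. If $\Gamma$ is discrete, only finitely many pairs $(\tau,\kappa)$ with $\tau\in\Gamma$ have $\Re\kappa$ below a given bound.

\begin{assumption}
We consider the \textbf{nonresonance condition} and the \textbf{H\"older condition}
\begin{align}
&\det(k^2A+B-i\tau I)\neq0\quad\text{for all }k\in\R,\ \tau\in\Gamma,\tag{A4}\label{A4}\\
&|Df(\vi+z)-Df(\vi)|\leqslant C|z|^{\alpha}\quad\text{for small $z$ and some }\alpha>0.\tag{A5}\label{A5}
\end{align}
\end{assumption}

Condition \eqref{A4} is equivalent to $\ms>0$. It holds whenever $\vi$ is linearly stable at every wave number $k$. Stability is not necessary, as the complex scalar example $A=1$, $B=-1+\frac i2$, $\Gamma=\Z$ shows.

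Under \eqref{A4} let $\Lambda_\tau:=M_\tau^{1/2}$ be the principal square root. Let $\nu$ be the least positive integer such that
\begin{equation}\label{eq:nu}
|e^{-\rho\Lambda_\tau}|\leqslant C\rho^{\nu-1}e^{-\ms\rho}\qquad\text{for all }\rho\geqslant1,\ \tau\in\Gamma .
\end{equation}
We always have $\nu\leqslant N$, and $\nu=1$ if $A$ and $B$ are simultaneously diagonalizable. For discrete $\Gamma$, $\nu$ is the size of the largest Jordan block that belongs to an exponent with $\Re\kappa=\ms$. Finally, put
\[
\ds:=\inf\{|(k^2A+B-i\tau I)e| : k\in\R,\ \tau\in\Gamma,\ e\in\C^N,\ |e|=1\}>0 .
\]
Solutions are classical, that is, of class $C^2$. The space $W^{k,p}_\theta$ consists of the functions $u$ with $\theta D^\beta u\in L^p$ for all $|\beta|\leqslant k$.

\begin{theorem}[Decay at the optimal rate]\label{thm:main}
Assume \eqref{A1}--\eqref{A4}, and let $K_1>0$ be so small that
\begin{equation}\label{eq:K1}
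\sup_{0<|z|\leqslant K_1}\frac{|f(\vi+z)+Bz|}{|z|}<\ds .
\end{equation}
Let $\vs$ solve \eqref{eq:rw} with $\sup_{|x|\geqslant R_0}|\vs(x)-\vi|\leqslant K_1$ for some $R_0>0$.
\begin{enumerate}
\item For all $\mu<\ms$ and $1\leqslant p\leqslant\infty$ we have
\[
\vs-\vi\in W^{2,p}_\theta(\R^d,\R^N),\qquad\theta(x)=\exp\big(\mu\sqrt{|x|^2+1}\big).
\]
If $f\in C^k$, then $\vs-\vi\in W^{k+1,p}_\theta(\R^d,\R^N)$.
\item If \eqref{A5} holds, then $w=\vs-\vi$ satisfies
\begin{equation}\label{eq:end}
|w(x)|\leqslant C|x|^{\nu-1-\frac{d-1}2}e^{-\ms|x|},\qquad|x|\geqslant1 .
\end{equation}
\end{enumerate}
\end{theorem}

An individual wave may decay faster than \eqref{eq:end}, for instance because of a symmetry. The next theorem lists the possibilities.

\begin{theorem}[Exact rate and shape of the tail]\label{thm:exact}
In the situation of Theorem \ref{thm:main}(2), suppose that $w\not\equiv0$.
\begin{enumerate}
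\item The limit
\[
\mu(w):=-\lim_{r\to\infty}\frac1r\log\max_{|x|=r}|w(x)|
\]
exists, is finite, and belongs to $\M$.
\item Let $\Gamma$ be discrete, and let $\mathcal C$ be the finite set of pairs $(\tau,\kappa)$ with $\tau\in\Gamma$, $\kappa\in\spec\Lambda_\tau$ and $\Re\kappa=\mu(w)$. There are $j\in\{0,\dots,N-1\}$ and continuous functions $a_{\tau,\kappa}:\Sph\to\C^N$, not all zero, such that
\begin{equation}\label{eq:tail}
w(r\omega)=r^{j-\frac{d-1}2}\Big(\sum_{(\tau,\kappa)\in\mathcal C}e^{-\kappa r}a_{\tau,\kappa}(\omega)+O\big(r^{-1}e^{-\mu(w)r}\big)\Big)
\end{equation}
uniformly in $\omega\in\Sph$, and $a_{\tau,\kappa}(e^{tS}\omega)=e^{i\tau t}a_{\tau,\kappa}(\omega)$. For all large $r$,
\begin{equation}\label{eq:two}
C^{-1}r^{j-\frac{d-1}2}e^{-\mu(w)r}\leqslant\max_{|x|=r}|w(x)|\leqslant Cr^{j-\frac{d-1}2}e^{-\mu(w)r}.
\end{equation}
If $A$ and $B$ are simultaneously diagonalizable, then $j=0$.
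\end{enumerate}
\end{theorem}

For arbitrary linear data, these bounds are attained once we adjoin $d+1$ rapidly decaying components.

\begin{theorem}[Optimality]\label{thm:opt}
Let $A,B\in\R^{N,N}$ and $S$ satisfy \eqref{A1} and \eqref{A2}. Let $b>\ms^2$ and
\[
\tilde A=\diag(A,I_{d+1}),\qquad\tilde B=\diag(B,\,b,\,bI_d+S).
\]
Then $(\tilde A,\tilde B,S)$ has the same $\ms$ as $(A,B,S)$, and also the same $\nu$ if $\ms>0$. Each of the following is realized by some $\tilde f\in C^\infty$ with $\tilde f(0)=0$, $D\tilde f(0)=-\tilde B$, and a smooth solution $\tilde v$ of $\tilde A\triangle\tilde v+\langle Sx,\nabla\tilde v\rangle+\tilde f(\tilde v)=0$ on $\R^d$ that tends to $0$ at infinity.
\begin{enumerate}
\item There is no $\mu>\ms$ with $\tilde v=O(e^{-\mu|x|})$. In particular, if \eqref{A4} fails, then $\tilde v$ is localized but not exponentially localized.
\item If $\ms>0$ and $\Gamma$ is discrete: \eqref{eq:two} holds for $\tilde v$ with $\mu(\tilde v)=\ms$ and $j=\nu-1$.
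\item If $\ms>0$: $\mu(\tilde v)=\Re\kappa$, where $\kappa$ is any prescribed exponent at a frequency $n\cdot\sigma$ with $\Re\kappa<\sqrt b$.
\end{enumerate}
\end{theorem}

For $\Gamma=\R$, which requires $d\geqslant4$, we thus obtain \eqref{eq:end}, the existence of $\mu(w)$ and the optimality of $\ms$. In that case we claim neither an expansion like \eqref{eq:tail} nor the optimality of the power in \eqref{eq:end}.

\begin{remark}[Comparison with \cite{BO1}]\label{rem:comp}
Let $A$ and $B$ be simultaneously diagonalizable, with corresponding eigenvalues $\lambda_l^A$, $\lambda_l^B$ and $b_0>0$. An exponent $\kappa=\mu+ik$ satisfies $\lambda^A_l\kappa^2=\lambda^B_l-i\tau$ for some $l$. Taking real parts and maximizing over $k$, we get
\[
\Re\lambda_l^B=(\mu^2-k^2)\Re\lambda_l^A-2\mu k\Im\lambda_l^A\leqslant\mu^2\,\frac{|\lambda_l^A|^2}{\Re\lambda_l^A}.
\]
Hence \eqref{A4} holds, and
\[
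\ms\geqslant\min_l\frac{\sqrt{\Re\lambda_l^A\,\Re\lambda_l^B}}{|\lambda_l^A|}\geqslant\frac{\sqrt{a_0b_0}}{a_{\max}} .
\]
So $\ms$ exceeds every rate in \eqref{eq:old} by a factor greater than $p$. If $A$ is accretive and $\Re\langle e,Be\rangle\geqslant\beta_\infty|e|^2$, then $\ds\geqslant\beta_\infty$. The threshold chosen in \cite[Section 4.1]{BO1} makes the left side of \eqref{eq:K1} at most $\beta_\infty/2$. Thus Theorem \ref{thm:main} contains \cite[Theorem 2.8]{BO1}.
\end{remark}

\begin{remark}\label{rem:complex}
The proofs of Theorems \ref{thm:main} and \ref{thm:exact} apply without change to $\C^N$-valued systems in which $f$ is $C^1$ in the real sense and $Df(\vi)$ is complex linear. An example is $f(u)=g(|u|^2)u$ with $\vi=0$.
\end{remark}

\subsection{Outline of proof: Decomposition into angular modes}\label{sec:modes}

The difference $w=\vs-\vi$ satisfies $|\LL w|\leqslant q(x)|w|$, where $q$ is small at infinity and
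\[
\LL:=A\triangle+\langle Sx,\nabla\rangle-B
\]
is the far-field operator. For $\vartheta\in\T^m=(\R/2\pi\Z)^m$ let $U_\vartheta$ rotate the $l$-th coordinate plane by $\vartheta_l$, so that $e^{tS}=U_{t\sigma}$. With normalized Haar measure, define
\[
\Pi_nu(x):=\int_{\T^m}e^{-in\cdot\vartheta}u(U_\vartheta x)\,d\vartheta,\qquad n\in\Z^m .
\]
In every $L^2$-space with a radial weight, the $\Pi_n$ are mutually orthogonal projections with sum $I$. They commute with $\LL$ and do not increase $\max_{|x|=r}|u|$. Moreover,
\begin{equation}\label{eq:mode}
\LL\,\Pi_nu=A(\triangle-M_\tau)\Pi_nu,\qquad\tau=n\cdot\sigma .
\end{equation}
We also fix an orthonormal basis $(Y_j)$ of $L^2(\Sph)$ that consists of spherical harmonics of degree $\ell_j$ with $Y_j(U_\vartheta\omega)=e^{in_j\cdot\vartheta}Y_j(\omega)$. We write $u_j(r)=\int_{\Sph}u(r\omega)\overline{Y_j(\omega)}\,d\omega$. The projections $u\mapsto u_jY_j$ commute with $\LL$ as well.

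By \eqref{eq:mode}, the drift disappears on each mode. Section \ref{sec:res} sums resolvent estimates over the modes, which gives all rates below $\ms$. Section \ref{sec:crit} treats the critical rate by using the angular smoothness of the kernels. Section \ref{sec:carl} proves a Carleman estimate that is uniform in $\tau$. It shows that $w$ cannot decay more slowly than all of its components $w_j$, and that it cannot decay superexponentially. Section \ref{sec:lin} combines these facts into a linear theorem. We apply it to profiles in Section \ref{sec:nl} and to eigenfunctions in Section \ref{sec:eig}. Section \ref{sec:gl} treats an example.

\section{Perturbations of the far-field Ornstein-Uhlenbeck operator}

In this section $A,B\in\C^{N,N}$ and \eqref{A1}, \eqref{A2} hold. From Lemma \ref{lem:res} on we also assume \eqref{A4}. We write $r=|x|$, $\langle x\rangle=\sqrt{1+|x|^2}$, and $\|\cdot\|$ for the norm of $L^2(\R^d)$. For $0<\mu\leqslant\infty$, the class $\E(\mu)$ consists of the continuous functions that are $O(e^{-\tilde\mu r})$ for every $\tilde\mu<\mu$.

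If $e^{\mu r}y$ and $e^{\mu r}\triangle y$ lie in $L^2$ for some $\mu\in\R$, then so does $e^{\mu r}\nabla y$, by interior estimates on unit balls. Such a function $y$ is therefore a limit of test functions in the weighted graph norm of $\triangle$. We use this without further comment.

\subsection{Kernels and weighted resolvent estimates}\label{sec:res}

For $\Re\kappa>0$, the decaying fundamental solution of $-\triangle+\kappa^2$ is $E(|x|,\kappa)$, where
\begin{equation}\label{eq:E}
\begin{gathered}
E(\rho,\kappa)=\rho^{-\frac{d-1}2}e^{-\kappa\rho}F(\rho^{-1},\kappa),\\
F(s,\kappa)=c_d\int_0^\infty e^{-t}t^{\frac{d-3}2}(2\kappa+st)^{\frac{d-3}2}\,dt,\qquad c_d>0 .
\end{gathered}
\end{equation}
This follows from the standard integral for the modified Bessel function of the second kind \cite[\S10.32]{NIST}. The function $F$ is smooth in $s\geqslant0$ and holomorphic in $\kappa$, and $F(0,\kappa)\neq0$. For $t>0$ we have $E(\rho,t\kappa)=t^{d-2}E(t\rho,\kappa)$.

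By the holomorphic functional calculus we may replace $\kappa$ by a matrix $\Lambda$ with $\Re\spec\Lambda>0$. Uniformly for $\Lambda$ in a compact set of such matrices, \eqref{eq:E} gives
\begin{equation}\label{eq:Ebd}
|E(\rho,\Lambda)|\leqslant C\rho^{1-d}\quad(\rho\leqslant1),\qquad
|\partial_\rho^jE(\rho,\Lambda)|\leqslant C_j\rho^{-\frac{d-1}2}|e^{-\rho\Lambda}|\quad(\rho\geqslant1).
\end{equation}
Whenever $\spec M_\tau$ avoids $(-\infty,0]$, we put $\Lambda_\tau=M_\tau^{1/2}$ and $G_\tau(x):=E(|x|,\Lambda_\tau)$. The Fourier transform of $G_\tau$ is $(|\xi|^2+M_\tau)^{-1}$. We denote by $P_{\tau,\kappa}$ the spectral projection of $\Lambda_\tau$ for the eigenvalue $\kappa$.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item There are $\tau_0,c_0>0$ such that, for real $|\tau|\geqslant\tau_0$, all exponents satisfy $\Re\kappa\geqslant2c_0|\tau|^{1/2}$, and
\[
\int e^{\mu r}|G_\tau|\,dx\leqslant C|\tau|^{-1}\qquad\text{for }0\leqslant\mu\leqslant c_0|\tau|^{1/2}.
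\]
\item Under \eqref{A4} we have $\ds>0$ and $\nu\leqslant N$. Moreover, $\sup_{\tau\in\Gamma}\int e^{\mu r}|G_\tau|\,dx<\infty$ for $\mu<\ms$, and
\begin{equation}\label{eq:Ecrit}
|\partial_\rho^jE(\rho,\Lambda_\tau)|\leqslant C_j\rho^{\nu-1-\frac{d-1}2}e^{-\ms\rho}\qquad(\rho\geqslant1,\ \tau\in\Gamma,\ j\geqslant0).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
As $\tau\to\pm\infty$ we have $M_\tau/|\tau|\to\mp iA^{-1}$, and by \eqref{A1} the limit has no real eigenvalue. For large $|\tau|$, the matrices $|\tau|^{-1/2}\Lambda_\tau$ therefore lie in a compact set on which all eigenvalues have real part greater than some $2c_0>0$. Scaling and \eqref{eq:Ebd} give (1). They also give, for $\rho\geqslant1$ and large $|\tau|$,
\[
|e^{-\rho\Lambda_\tau}|+|\partial_\rho^jE(\rho,\Lambda_\tau)|\leqslant C_j|\tau|^{\frac{d-2+j}2}e^{-2c_0\rho|\tau|^{1/2}}\leqslant C_j'e^{-2\ms\rho}.
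\]
The remaining $\tau\in\Gamma$ form a compact set. There the Schur form of $\Lambda_\tau$ yields $|e^{-\rho\Lambda_\tau}|\leqslant C\rho^{N-1}e^{-\ms\rho}$, and the kernel bounds follow from \eqref{eq:nu} and \eqref{eq:Ebd}. Finally, \eqref{A1} and homogeneity give $|(k^2A-i\tau)e|\geqslant c(k^2+|\tau|)|e|$. So only a compact set of $(k,\tau)$ matters in the definition of $\ds$, and $\ds>0$ by \eqref{A4}.
\end{proof}

\begin{lemma}[Local estimate]\label{lem:loc}
Let $w\in L^2_{\rm loc}$ solve $\LL w=Qw+g$ in the sense of distributions, with $Q\in L^\infty$ and $g\in L^\infty_{\rm loc}$. Then $w\in C^1$, and
\[
|w(x)|+|\nabla w(x)|\leqslant C\langle x\rangle^{\frac d2+1}\big(\|w\|_{L^2(B_1(x))}+\|g\|_{L^\infty(B_1(x))}\big).
\]
\end{lemma}

\begin{proof}
Multiply the equation by $A^{-1}$ and rescale the ball of radius $\langle x\rangle^{-1}$ around $x$ to the unit ball. The resulting system has principal part $\triangle$, and its lower order coefficients are bounded independently of $x$. Interior $W^{2,p}$-estimates for $\triangle$ \cite[Chapter 9]{GT}, iterated until $p>d$, bound the $C^1$-norm on a smaller ball. Scaling back gives the claim.
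\end{proof}

An inequality $|\LL w|\leqslant C|w|$ can be written as $\LL w=Qw$ with $Q\in L^\infty$. So the lemma applies to it with $g=0$.

\begin{lemma}[Weighted resolvent estimate]\label{lem:res}
For $0<\mu<\ms$ there are constants $C_\mu$, with $C_\mu\to\ds^{-1}$ as $\mu\to0$, that have the following property. Let $\varphi$ be real, radial and $\mu$-Lipschitz, and let $e^\varphi g\in L^2$. Then
\[
\G g:=\sum_{n\in\Z^m}G_{n\cdot\sigma}*A^{-1}\Pi_ng
\]
is the only solution of $\LL w=-g$ with $e^{-\mu r}w\in L^2$, and $\|e^\varphi\G g\|\leqslant C_\mu\|e^\varphi g\|$.
\end{lemma}

\begin{proof}
Let $T_\tau$ be convolution with $G_\tau A^{-1}$. Its symbol is $(|\xi|^2A+B-i\tau)^{-1}$, so its norm on $L^2$ is at most $\ds^{-1}$ for $\tau\in\Gamma$. Since $|e^{\varphi(x)-\varphi(y)}-1|\leqslant e^{\mu|x-y|}-1$, Young's inequality gives
\[
\|e^\varphi T_\tau e^{-\varphi}\|_{L^2\to L^2}\leqslant C_\mu:=\ds^{-1}+\sup_{\tau\in\Gamma}\int(e^{\mu r}-1)|G_\tau A^{-1}|\,dx .
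\]
Fix $\mu_1\in(0,\ms)$. For $\mu\leqslant\mu_1$ we have $e^{\mu r}-1\leqslant\frac\mu{\mu_1}e^{\mu_1r}$, so $C_\mu\to\ds^{-1}$ by Lemma \ref{lem:kernel}. The operators $T_\tau$ commute with the $\Pi_n$. Orthogonality now gives the convergence of the series and the estimate, and \eqref{eq:mode} gives $\LL\G g=-g$.

For uniqueness, let $\LL w=0$ and $e^{-\mu r}w\in L^2$. The identity $y=G_\tau*(-\triangle+M_\tau)y$ extends from test functions to all $y$ with $e^{-\mu r}y,\,e^{-\mu r}\triangle y\in L^2$. For $y=\Pi_nw$ and $\tau=n\cdot\sigma$ it gives $\Pi_nw=0$.
\end{proof}

\subsection{Estimates at the critical rate}\label{sec:crit}

\begin{lemma}\label{lem:end}
Let $w\in C^2$ be bounded, and let $g=-\LL w$ be $O(e^{-\mu'r})$ for some $\mu'>\ms$. Then $w$ satisfies \eqref{eq:end}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:res} we have $w=\G g$. Let $R\geqslant4$ and $R\leqslant|x|\leqslant R+1$. Split $g=g^0+g^1$, where $g^0$ is the restriction of $g$ to $|y|\leqslant R/2$. All constants below are independent of $R$.

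1. \emph{The outer part.} Choose $\mu\in(0,\ms)$ with $\mu+\mu'>2\ms$. Then $\|e^{\mu r}g^1\|\leqslant CR^{d/2}e^{-(\mu'-\mu)R/2}$. Lemmas \ref{lem:res} and \ref{lem:loc} give
\[
|\G g^1(x)|\leqslant CR^{d+1}e^{-(\mu+\mu')R/2},
\]
which is smaller than required.

2. \emph{The inner part.} Put $\rho(\vartheta)=|x-U_{-\vartheta}y|$. The $n$-th term of $\G g^0(x)$ is
\[
\int_{|y|\leqslant R/2}\Big(\int_{\T^m}e^{-in\cdot\vartheta}E(\rho(\vartheta),\Lambda_{n\cdot\sigma})\,d\vartheta\Big)A^{-1}g(y)\,dy .
\]
Here $\max\{1,|y|\}\leqslant R/2\leqslant R-|y|\leqslant\rho\leqslant2R$. Derivatives of order $j$ of the Euclidean norm are $O(\rho^{1-j})$, and all $\vartheta$-derivatives of $U_{-\vartheta}y$ are $O(|y|)$. Hence $|\partial_\vartheta^\beta\rho|\leqslant C_\beta|y|$ for $\beta\neq0$. By \eqref{eq:Ecrit}, uniformly in $n$,
\[
|\partial_\vartheta^\beta E(\rho(\vartheta),\Lambda_{n\cdot\sigma})|\leqslant C_\beta\langle y\rangle^{|\beta|}R^{\nu-1-\frac{d-1}2}e^{-\ms(R-|y|)} .
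\]
After $m+1$ integrations by parts in $\vartheta$, the $n$-th term is bounded by
\[
C\langle n\rangle^{-m-1}R^{\nu-1-\frac{d-1}2}e^{-\ms R}\int\langle y\rangle^{m+1}e^{\ms|y|}|g(y)|\,dy .
\]
The integral is finite, and the bound is summable over $n\in\Z^m$.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $\tau\in\Gamma$, $\kappa\in\spec\Lambda_\tau$ and $P=P_{\tau,\kappa}$. Let $h=Ph$ be continuous and $O(e^{-\mu'r})$ with $\mu'>\Re\kappa$. Then there are continuous functions $a_l$ such that, uniformly in $\omega\in\Sph$,
\[
(G_\tau*h)(r\omega)=r^{-\frac{d-1}2}e^{-\kappa r}\Big(\sum_{l=0}^{N-1}r^la_l(\omega)+O(r^{-1})\Big).
\]
If $\kappa$ is semisimple, then $a_l=0$ for $l\geqslant1$.
\end{lemma}

\begin{proof}
Choose $\mu_1\in(0,\Re\kappa)$ with $\mu_1+\mu'>2\Re\kappa$. For $|y|>r/2$ we have
\[
e^{-\mu'|y|}\leqslant e^{-(\mu_1+\mu')r/2}e^{\mu_1|r\omega-y|},
\]
and $e^{\mu_1|\cdot|}G_\tau P$ is integrable. So this region contributes only to the remainder.

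Put $\gamma=N-1-\frac{d-1}2$. Since $(\Lambda_\tau-\kappa)P$ is nilpotent, \eqref{eq:E} gives $E(\rho,\Lambda_\tau)P=\rho^\gamma e^{-\kappa\rho}H(\rho^{-1})$ with $H$ smooth on $[0,\infty)$. With $s=1/r$ and $b(s)=|\omega-sy|$ we obtain
\[
G_\tau(r\omega-y)P=r^\gamma e^{-\kappa r}\Phi(s),\qquad
\Phi(s)=b^\gamma e^{-\kappa\psi}H(s/b),\qquad\psi(s)=\frac{b(s)-1}s=\int_0^1b'(ts)\,dt .
\]
Let $0\leqslant s\leqslant1$ and $s|y|\leqslant\frac12$. Then $\frac12\leqslant b\leqslant\frac32$, $|\psi|\leqslant|y|$, $|b^{(l)}|\leqslant C|y|^l$ and $|\psi^{(l)}|\leqslant C|y|^{l+1}$. Therefore
\[
|\Phi^{(l)}(s)|\leqslant C_l\langle y\rangle^{2l}e^{|y|\Re\kappa}.
\]
Expand $\Phi$ at $s=0$ with remainder of order $s^N$, and integrate against $h$ over $|y|\leqslant r/2$. Extending the integrals of the Taylor coefficients to $\R^d$ causes an exponentially small error, because $\mu'>\Re\kappa$. This proves the expansion. If $\kappa$ is semisimple, then $H(s)=O(s^{N-1})$, and the first $N-1$ Taylor coefficients vanish.
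\end{proof}

\subsection{Carleman estimates and lower bounds}\label{sec:carl}

Let $\varphi$ be real and smooth away from $0$, let $z\in\C$ and $y\in C_c^\infty(\R^d\setminus\{0\})$, and put $u=e^\varphi y$. The operator $e^\varphi(\triangle-z)e^{-\varphi}$ has symmetric part $\triangle+|\nabla\varphi|^2-\Re z$ and antisymmetric part $-2\nabla\varphi\cdot\nabla-\triangle\varphi-i\Im z$. Expanding the square and keeping only their commutator, we get
\begin{equation}\label{eq:comm}
\|e^\varphi(\triangle-z)y\|^2\geqslant\int4\langle\nabla u,D^2\varphi\nabla u\rangle+\big(4\langle\nabla\varphi,D^2\varphi\nabla\varphi\rangle-\triangle^2\varphi\big)|u|^2\,dx .
\end{equation}
The right side does not depend on $z$.

\begin{lemma}[Uniform Carleman estimate]\label{lem:carl}
There are $R_1\geqslant1$ and $C>0$ such that the following holds for all $\mu\geqslant\ms$. Let $w\in C^2$ vanish for $r\leqslant R_1$. Suppose that $e^{\mu r}\LL w\in L^2$ and that $e^{\mu r}w_jY_j\in L^2$ for each $j$. Then
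\[
\|r^{-N-1}e^{\mu r}w\|\leqslant C\mu^N\|e^{\mu r}\LL w\| .
\]
\end{lemma}

\begin{proof}
1. \emph{Scalar equations.} Take $\varphi=r-s\log r$ with $s\in\{1,\dots,N\}$. The eigenvalues of $D^2\varphi$ are $s/r^2$ and $(1-s/r)/r$. For $r\geqslant2N$ we thus have $D^2\varphi\geqslant0$ and $4\langle\nabla\varphi,D^2\varphi\nabla\varphi\rangle\geqslant r^{-2}$, while $\triangle^2\varphi=O(r^{-3})$. By \eqref{eq:comm} there is $R'\geqslant1$ such that, for all $z\in\C$ and all test functions $y$ supported in $r>R'$,
\begin{equation}\label{eq:sc}
\|r^{-s-1}e^ry\|\leqslant2\|r^{-s}e^r(\triangle-z)y\| .
\end{equation}

2. \emph{Bounded matrices.} Let $M\in\C^{N,N}$ with $|M|\leqslant\Theta$. After a unitary change of basis, $M$ is upper triangular. Apply \eqref{eq:sc} with $s=1$ to the last component of $y$, with $s=2$ to the one before, and so on. At each step the coupling terms are controlled by the previous steps. This gives
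\[
\|r^{-N-1}e^ry\|\leqslant C(\Theta)\|e^r(\triangle-M)y\| .
\]
By scaling, if $|M|\leqslant\Theta\mu^2$ and $y$ is supported in $r>R'/\mu$, then
\begin{equation}\label{eq:mat}
\|r^{-N-1}e^{\mu r}y\|\leqslant C(\Theta)\mu^{N-1}\|e^{\mu r}(\triangle-M)y\| .
\end{equation}

3. \emph{All frequencies.} Put $R_1=1+R'/\ms$ and let $y$ vanish for $r\leqslant R_1$. If $|\tau|\leqslant\max\{\tau_0,\mu^2/c_0^2\}$, then $|M_\tau|\leqslant\Theta\mu^2$ with $\Theta$ independent of $\mu\geqslant\ms$, and \eqref{eq:mat} applies. For the other $\tau$, Lemma \ref{lem:kernel}(1) and Young's inequality give $\|e^{\mu r}y\|\leqslant C\|e^{\mu r}(\triangle-M_\tau)y\|$. In both cases
\[
\|r^{-N-1}e^{\mu r}y\|\leqslant C\mu^N\|e^{\mu r}(\triangle-M_\tau)y\|,
\]
with $C$ independent of $\tau$ and $\mu$. By density and \eqref{eq:mode}, this applies to $y=w_jY_j$ with $\tau=n_j\cdot\sigma$. Square and sum over $j$.
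\end{proof}

The lemma does not assume that $w$ itself lies in the weighted space. This is what makes the next result possible.

\begin{lemma}[Alternative]\label{lem:alt}
Let $w\in C^2$ be bounded, let $\LL w=O(e^{-\mu'r})$, and let $\ms\leqslant\mu<\mu'$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $w\in\E(\mu)$.
\item[(b)] There are $n\in\Z^m$, $\tau=n\cdot\sigma$, $c>0$ and $\kappa\in\spec\Lambda_\tau$ with $\Re\kappa\leqslant\mu$ such that
\[
\max_{|x|=r}|P_{\tau,\kappa}\Pi_nw(x)|\geqslant c\,r^{-\frac{d-1}2}e^{-r\Re\kappa}\qquad\text{for all large }r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a function \emph{fast} if it is $O(e^{-\mu_1r})$ for some $\mu_1>\mu$. Suppose first that every $w_j$ is fast. Apply Lemma \ref{lem:carl} to $\chi w$, where $\chi$ is smooth and radial, vanishes for $r\leqslant R_1$, and equals $1$ for large $r$. Together with Lemma \ref{lem:loc} this gives (a).

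Now suppose that some $w_j$ is not fast. Put $n=n_j$, $\ell=\ell_j$ and $\tau=n\cdot\sigma$. Then
\[
w_j''+\frac{d-1}rw_j'-\frac{\ell(\ell+d-2)}{r^2}w_j-M_\tau w_j=A^{-1}(\LL w)_j,
\]
and the right side is fast. Bring $M_\tau$ to upper triangular Jordan form, and let $y$ be the last coordinate of $w_j$ that is not fast. It solves
\[
y''+\frac{d-1}ry'-\frac{\ell(\ell+d-2)}{r^2}y-\kappa^2y=h
\]
with $\kappa\in\spec\Lambda_\tau$ and $h=O(e^{-\mu_1r})$. Here $\mu_1>\mu$, and we may assume $\mu_1\neq\Re\kappa$.

The homogeneous equation is a modified Bessel equation. It has solutions $y_\pm\sim r^{-(d-1)/2}e^{\pm\kappa r}$, whose Wronskian is a multiple of $r^{1-d}$. Variation of constants gives a particular solution that is $O(e^{-\mu_1r})$: integrate $y_-h\,r^{d-1}$ from infinity, and integrate $y_+h\,r^{d-1}$ from infinity if $\mu_1>\Re\kappa$ and from $1$ otherwise. Since $y$ is bounded, it follows that
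\[
y=c\,y_-+O(e^{-\mu_1r}).
\]
As $y$ is not fast, we must have $c\neq0$ and $\Re\kappa\leqslant\mu$. Finally, $y(r)$ is a fixed linear functional of $(P_{\tau,\kappa}\Pi_nw)_j(r)$. This gives (b).
\end{proof}

\begin{lemma}[No superexponential decay]\label{lem:super}
Let $w\in C^2\cap\E(\infty)$ satisfy $|\LL w|\leqslant Ce^{-\varepsilon r}|w|$ on $\R^d$ for some $\varepsilon>0$. Then $w\equiv0$.
\end{lemma}

\begin{proof}
1. \emph{Decay like $e^{-r^5}$.} By Lemma \ref{lem:loc} we have $\nabla w\in\E(\infty)$. For large $\mu$ put $R=2(N+1)\varepsilon^{-1}\log\mu$. Let $\chi=\chi_0(r-R)$, where the smooth function $\chi_0$ increases from $0$ to $1$ on $[0,1]$. The drift annihilates $\chi$, so $\LL(\chi w)=\chi\LL w+A[\triangle,\chi]w$. For $r\geqslant R$ we have $r^{N+1}e^{-\varepsilon r}\leqslant C\mu^{-N-1}$. Hence Lemma \ref{lem:carl} gives
\[
\|r^{-N-1}e^{\mu r}\chi w\|\leqslant C\mu^{-1}\|r^{-N-1}e^{\mu r}\chi w\|+C\mu^Ne^{\mu(R+1)}\|w\|_{H^1}.
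\]
For large $\mu$ the first term on the right is absorbed. Thus, for $\rho\geqslant R+1$,
\[
\|w\|_{L^2(\rho\leqslant r\leqslant\rho+2)}\leqslant C\rho^{N+1}\mu^Ne^{-\mu(\rho-R-1)} .
\]
With $\mu=\rho^5$ and $\rho$ large, the right side is at most $e^{-\rho^6/2}$. Lemma \ref{lem:loc} now yields $|w|+|\nabla w|=O(e^{-r^5})$.

2. \emph{Vanishing.} Fix any $R>0$. Let $y=\chi w$, where $\chi$ is now a smooth function with $\chi=0$ for $r\leqslant R$ and $\chi=1$ for $r\geqslant2R$. Since $|\triangle w|\leqslant C(r|\nabla w|+|w|)$, we have
\begin{equation}\label{eq:ineq}
|\triangle y|\leqslant C_R\big(r|\nabla y|+r^4|y|+\mathbf 1_{\{r\leqslant2R\}}\big).
\end{equation}
Take $\varphi=\mu r^4$ and $z=0$ in \eqref{eq:comm}. By step 1, that inequality extends to the components of $y$. We have
\[
D^2\varphi\geqslant4\mu r^2,\qquad\langle\nabla\varphi,D^2\varphi\nabla\varphi\rangle=192\mu^3r^8,\qquad\triangle^2\varphi=8d(d+2)\mu .
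\]
Moreover, $u=e^\varphi y$ satisfies $\|re^\varphi\nabla y\|^2\leqslant2\|r\nabla u\|^2+32\mu^2\|r^4u\|^2$. So for large $\mu$,
\[
\|e^\varphi\triangle y\|^2\geqslant16\mu\|r\nabla u\|^2+700\mu^3\|r^4u\|^2\geqslant\mu\big(\|re^\varphi\nabla y\|^2+\|r^4e^\varphi y\|^2\big).
\]
Inserting \eqref{eq:ineq} and absorbing, we find $\|r^4e^{\mu r^4}y\|\leqslant C_R'e^{\mu(2R)^4}$ for all large $\mu$. Hence $w=0$ for $r>2R$. Since $R$ was arbitrary, $w\equiv0$.
\end{proof}

\subsection{Exponential decay for asymptotically small perturbations}\label{sec:lin}

\begin{theorem}\label{thm:lin}
Assume \eqref{A1}, \eqref{A2} and \eqref{A4}. Let $w\in C^2(\R^d,\C^N)$ satisfy $|\LL w|\leqslant q|w|$ with a bounded function $q\geqslant0$. Suppose that for some $\mu\in(0,\ms)$
\[
e^{-\mu r}w\in L^2\qquad\text{and}\qquad C_\mu\limsup_{|x|\to\infty}q(x)<1 .
\]
\begin{enumerate}
\item We have $w,\nabla w\in\E(\mu)$. If $q\to0$ at infinity, then $w,\nabla w\in\E(\ms)$.
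\item If $q=O(e^{-\varepsilon r})$ for some $\varepsilon>0$, then $w$ satisfies \eqref{eq:end}. If in addition $w\not\equiv0$, then $w$ has all the properties stated in Theorem \ref{thm:exact}.
\end{enumerate}
\end{theorem}

\begin{proof}
1. \emph{Subcritical rates.} Choose $R_0$ and $q_0<C_\mu^{-1}$ such that $q\leqslant q_0$ for $r\geqslant R_0$. Let $\varphi_R=\mu\min\{r,2R-r\}$. Both $e^{\varphi_R}w$ and $e^{\varphi_R}\LL w$ lie in $L^2$, so Lemma \ref{lem:res} gives
\[
\|e^{\varphi_R}w\|\leqslant C_\mu q_0\|e^{\varphi_R}w\|+C_\mu e^{\mu R_0}\|\LL w\|_{L^2(B_{R_0}(0))} .
\]
Absorb the first term and let $R\to\infty$. Then $e^{\mu r}w\in L^2$, and Lemma \ref{lem:loc} gives $w,\nabla w\in\E(\mu)$. If $q\to0$, the hypotheses also hold for every larger $\mu<\ms$. This proves (1).

2. \emph{The critical rate.} From now on let $q=O(e^{-\varepsilon r})$. Then $g:=-\LL w\in\E(\ms+\varepsilon)$, and Lemma \ref{lem:end} gives \eqref{eq:end}.

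3. \emph{The exact rate.} Let $w\not\equiv0$ and $\bar\mu:=\sup\{\mu:w\in\E(\mu)\}$. By step 1 and Lemma \ref{lem:super} we have $\ms\leqslant\bar\mu<\infty$. Moreover, $g=O(e^{-\mu'r})$ for $\mu'=\bar\mu+\varepsilon/2$. For $\mu\in(\bar\mu,\mu')$, alternative (a) of Lemma \ref{lem:alt} is false. So (b) holds with some exponent $\kappa$, and
\[
\max_{|x|=r}|w|\geqslant c\,r^{-\frac{d-1}2}e^{-r\Re\kappa}\qquad\text{for large }r .
\]
This forces $\bar\mu\leqslant\Re\kappa\leqslant\mu$. Letting $\mu\downarrow\bar\mu$, we see that the limit $\mu(w)$ exists and equals $\bar\mu$. It belongs to $\M$ because $\M$ is closed.

4. \emph{The leading modes.} Let $\Gamma$ be discrete. Then $e^{TS}=I$ for some $T>0$ with $T\Gamma\subset2\pi\Z$. For $\tau\in\Gamma$ put
\[
\Pi^\tau u(x):=\frac1T\int_0^Te^{-i\tau t}u(e^{tS}x)\,dt,\qquad\text{so that}\quad\Pi^\tau=\sum_{n\cdot\sigma=\tau}\Pi_n .
\]
For $(\tau,\kappa)\in\mathcal C$ let $z_{\tau,\kappa}=P_{\tau,\kappa}\Pi^\tau w$ and $h_{\tau,\kappa}=P_{\tau,\kappa}A^{-1}\Pi^\tau g$. Then $h_{\tau,\kappa}=O(e^{-\mu'r})$, and
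\[
(-\triangle+M_\tau)z_{\tau,\kappa}=h_{\tau,\kappa},\qquad\LL z_{\tau,\kappa}=-Ah_{\tau,\kappa},\qquad z_{\tau,\kappa}=G_\tau*h_{\tau,\kappa}.
\]
Choose $\mu\in(\bar\mu,\mu')$ with $\M\cap(\bar\mu,\mu]=\emptyset$, and apply Lemma \ref{lem:alt} to $\hat w=w-\sum_{\mathcal C}z_{\tau,\kappa}$. For $\tau=n\cdot\sigma$, the function $P_{\tau,\kappa}\Pi_n\hat w$ vanishes if $(\tau,\kappa)\in\mathcal C$, and it equals $P_{\tau,\kappa}\Pi_nw$ otherwise. Alternative (b) for $\hat w$ would therefore give (b) for $w$ with $\Re\kappa<\bar\mu$, which contradicts $w\in\E(\bar\mu)$. Hence $\hat w\in\E(\mu)$.

5. \emph{The expansion.} Expand each $z_{\tau,\kappa}$ by Lemma \ref{lem:exp}. By step 3, alternative (b) holds for $w$ with some pair in $\mathcal C$. For this pair, $P_{\tau,\kappa}\Pi_nw=\Pi_nz_{\tau,\kappa}$, so
\[
\max_{|x|=r}|z_{\tau,\kappa}|\geqslant c\,r^{-\frac{d-1}2}e^{-\bar\mu r}.
\]
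Thus its coefficients $a_0,\dots,a_{N-1}$ do not all vanish. Let $j$ be the largest index $l$ such that $a_l\not\equiv0$ for some pair in $\mathcal C$, and let $a_{\tau,\kappa}$ be the coefficient of index $j$ of $z_{\tau,\kappa}$. Together with step 4 this gives \eqref{eq:tail} and the upper bound in \eqref{eq:two}. The lower bound follows from $\max_{|x|=r}|z_{\tau,\kappa}|\leqslant C\max_{|x|=r}|w|$. The coefficients inherit the symmetry $z_{\tau,\kappa}(e^{tS}x)=e^{i\tau t}z_{\tau,\kappa}(x)$. If $A$ and $B$ are simultaneously diagonalizable, then all exponents are semisimple, and $j=0$.
\end{proof}

\section{Exponential decay of rotating nonlinear waves}\label{sec:nl}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:exact}]
1. The function $w=\vs-\vi$ is bounded and solves $\LL w=-(f(\vs)+Bw)$. Put $q=|f(\vs)+Bw|/|w|$ where $w\neq0$, and $q=0$ elsewhere. By \eqref{A3} the function $q$ is bounded, and \eqref{eq:K1} gives $\limsup q<\ds$. Since $C_\mu\to\ds^{-1}$, Theorem \ref{thm:lin}(1) applies for small $\mu>0$. Hence $w\to0$ at infinity, and then $q\to0$ by \eqref{A3}. A second application gives $w,\nabla w\in\E(\ms)$.

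2. Let $f\in C^k$ and $1\leqslant l\leqslant k$. Suppose that $w\in C^l$ and that all derivatives of $w$ up to order $l$ lie in $\E(\ms)$. For $|\beta|=l$ we have, in the sense of distributions,
\[
\LL D^\beta w=-D^\beta\big(f(\vs)+Bw\big)+[\LL,D^\beta]w .
\]
The commutator has order at most $l$ and constant coefficients. By the chain rule, each term of $D^\beta(f(\vs))$ is a bounded continuous function times a nonempty product of derivatives of $w$ of order at most $l$. So the right side lies in $\E(\ms)$. Lemma \ref{lem:loc} gives $D^\beta w\in C^1$ and $\nabla D^\beta w\in\E(\ms)$. By induction, all derivatives up to order $k+1$ lie in $\E(\ms)$. This implies Theorem \ref{thm:main}(1) for every $p$.

3. Under \eqref{A5} we have $q=O(|w|^\alpha)$ at infinity, so $q$ decays exponentially. Theorem \ref{thm:lin}(2) gives Theorem \ref{thm:main}(2) and Theorem \ref{thm:exact}.
\end{proof}

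\subsection{Optimality}

We start from explicit solutions outside a ball and continue them to all of $\R^d$. Herbst and Skibsted \cite[Section 1.2]{HS} do this for linear equations by means of a compactly supported potential. Our equation has to be autonomous, so we use the additional components to record the position $x$.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The blocks added to $M_\tau$ are normal, and their eigenvalues have real part $b$. Their exponents therefore satisfy $\Re\kappa\geqslant\sqrt b>\ms$. So $\ms$ and $\nu$ are unchanged.

1. \emph{Continuation.} Let $u\in C^\infty(\R^d,\R^N)$ tend to $0$ at infinity and satisfy $\LL u+f_1(u)=0$ for $r\geqslant1$. Here $f_1$ is smooth with $f_1(0)=0$ and $Df_1(0)=0$. Choose $\eta\in C^\infty([-1,\infty))$ with $\eta>0$, $\eta'<0$ and $\eta(r^2)=E(r,\sqrt b)$ for $r\geqslant1$. Put
\[
\xi(x)=\eta(|x|^2),\qquad\zeta(x)=-\nabla\xi(x)=-2\eta'(|x|^2)x,\qquad\tilde v=(u,\xi,\zeta).
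\]
We have $\langle Sx,\nabla\xi\rangle=0$ and $\langle Sx,\nabla\zeta\rangle=S\zeta$. For $r\geqslant1$ we also have $\triangle\xi=b\xi$ and $\triangle\zeta=b\zeta$. Hence the smooth function
\[
H:=-\big(\tilde A\triangle\tilde v+\langle Sx,\nabla\tilde v\rangle-\tilde B\tilde v+(f_1(u),0,0)\big)
\]
is supported in $r\leqslant1$. The map $X(\xi,\zeta)=-\zeta/\big(2\eta'(\eta^{-1}(\xi))\big)$ is smooth for $0<\xi<\eta(-1)$, and $X(\xi(x),\zeta(x))=x$. Choose $\psi\in C_c^\infty((0,\eta(-1)))$ with $\psi=1$ on $[\eta(1),\eta(0)]$, and define
\[
\tilde f(u,\xi,\zeta):=-\tilde B(u,\xi,\zeta)+(f_1(u),0,0)+\psi(\xi)H(X(\xi,\zeta)).
\]
Then $\tilde f$ is smooth, $\tilde f(0)=0$, $D\tilde f(0)=-\tilde B$, and $\tilde v$ solves the enlarged system. Moreover, $\xi,\zeta=O(e^{-\sqrt b\,r})$.

It remains to find suitable functions $u$ on $r\geqslant\frac12$, which we then cut off inside the unit ball. If $f_1=0$, it is enough to find a complex-valued $u$. Indeed, $\LL$ is real, and we may pass to $\Re u$ or $\Im u$, whichever decays more slowly.

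2. \emph{Exterior solutions.} For $n\in\Z^m$ put $\tau=n\cdot\sigma$, $\ell=\sum_l|n_l|$ and
\[
Y(x)=\prod_{l=1}^m\big(x_{2l-1}+i\operatorname{sgn}(n_l)x_{2l}\big)^{|n_l|}.
\]
This polynomial is harmonic and homogeneous of degree $\ell$, and $\Pi_nY=Y$. For radial $\phi$ we have $\triangle(Y\phi)=Y\big(\phi''+\frac{d+2\ell-1}r\phi'\big)$. Let $E_{d+2\ell}$ be the function \eqref{eq:E} in dimension $d+2\ell$. That formula also makes sense for $\Re\kappa=0$, $\kappa\neq0$, and still solves the radial equation. If $\kappa\neq0$ is an exponent at $\tau$ and $M_\tau e=\kappa^2e$ with $e\neq0$, then
\begin{equation}\label{eq:ext}
u(x)=Y(x)E_{d+2\ell}(r,\kappa)e
\end{equation}
solves $\LL u=0$ for $r>0$, and $\max_{|x|=r}|u|\sim c\,r^{-(d-1)/2}e^{-r\Re\kappa}$ with $c>0$. This proves (3).

For (2), choose $\tau=n\cdot\sigma$ and $e$ such that $|e^{-r\Lambda_\tau}e|\geqslant c\,r^{\nu-1}e^{-\ms r}$ for large $r$. Take $u=Y(x)E_{d+2\ell}(r,\Lambda_\tau)e$. Since $F(0,\Lambda_\tau)$ is invertible, $\Re u$ or $\Im u$ attains the order of \eqref{eq:end} along a sequence of radii. Theorems \ref{thm:main} and \ref{thm:exact}, applied to $\tilde v$, then give (2).

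3. \emph{Proof of (1).} Suppose first that $\ms=\Re\kappa$ for an exponent $\kappa$ at a frequency $n\cdot\sigma$. If $\kappa\neq0$, use \eqref{eq:ext}. If $\kappa=0$ and $n\neq0$, use $u=Y(x)r^{2-d-2\ell}e$ with $0\neq e\in\ker M_\tau$. If $\kappa=0$ and $n=0$, take a real unit vector $e\in\ker B$ and use
\[
u=r^{-1}e,\qquad f_1(u)=(d-3)\langle e,u\rangle^3Ae .
\]

Otherwise $\Gamma=\R$. By the continuity of eigenvalues there are distinct $n^{(j)}\in\Z^m$ and exponents $\kappa_j$ at $n^{(j)}\cdot\sigma$ with $\ms<\Re\kappa_j\to\ms$. Let $u^{(j)}$ be the corresponding solutions \eqref{eq:ext}. Choose $c_j>0$ so small that $u=\sum_jc_ju^{(j)}$ converges uniformly on $r\geqslant\frac12$, together with all derivatives. Then $\LL u=0$, $u\to0$ at infinity, and $\Pi_{n^{(j)}}u=c_ju^{(j)}$. So $u$ is not $O(e^{-\mu r})$ for any $\mu>\ms$.
\end{proof}

\section{Exponential decay of eigenfunctions}\label{sec:eig}

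We turn to the eigenvalue problem
\begin{equation}\label{eq:ev}
A\triangle w+\langle Sx,\nabla w\rangle+Df(\vs(x))w=\lambda w,\qquad x\in\R^d .
\end{equation}
Let $\ms(\lambda)$ be the number $\ms$ formed with $B+\lambda I$ in place of $B$. It is positive exactly when $\lambda$ lies outside the closed dispersion set
\[
\Sigma:=\{\lambda\in\C:\det(\lambda I+k^2A+B-i\tau I)=0\text{ for some }k\in\R,\ \tau\in\Gamma\}.
\]

\begin{theorem}\label{thm:eig}
Let $\vs$ be as in Theorem \ref{thm:main}, and let $\lambda\in\C\setminus\Sigma$. Let $w\in C^2(\R^d,\C^N)$ solve \eqref{eq:ev} with $e^{-\mu|x|}w\in L^2$ for some $\mu<\ms(\lambda)$. Then $w,\nabla w\in\E(\ms(\lambda))$. If \eqref{A5} holds and $w\not\equiv0$, then \eqref{eq:end} and the conclusions of Theorem \ref{thm:exact} hold for $w$, with $B+\lambda I$ in place of $B$.
\end{theorem}

\begin{proof}
We have $|(\LL-\lambda)w|\leqslant q|w|$ with $q=|Df(\vs)-Df(\vi)|$. By Theorem \ref{thm:main}, $q$ tends to $0$ at infinity, and it does so exponentially under \eqref{A5}. Apply Theorem \ref{thm:lin} to $\LL-\lambda$.
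\end{proof}

The decay results for eigenfunctions in \cite{BO1,BO2} require $\Re\lambda>-b_0$. Theorem \ref{thm:eig} also covers the components of $\C\setminus\Sigma$ to the left of this line. For simultaneously diagonalizable matrices and $\Re\lambda>-b_0$, Remark \ref{rem:comp} gives $\ms(\lambda)\geqslant\sqrt{a_0(\Re\lambda+b_0)}/a_{\max}$. This is the rate of \cite{BO2} without the factor $\varepsilon/p$.

\section{The cubic-quintic complex Ginzburg-Landau equation}\label{sec:gl}

Consider $u_t=a\triangle u+u(\delta+\beta|u|^2+\gamma|u|^4)$ with $d\in\{2,3\}$, $\Re a>0$ and $\Re\delta<0$. By Remarks \ref{rem:comp} and \ref{rem:complex}, our theorems apply with $A=a$, $B=-\delta$ and $\vi=0$. We have $\Gamma=\sigma_1\Z$, and the only exponent at $\tau$ is $\kappa(\tau)=\sqrt{(-\delta-i\tau)/a}$. So for every nonzero localized rotating wave there is $n\in\Z$ such that, for large $r$,
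\begin{equation}\label{eq:gl}
C^{-1}r^{-\frac{d-1}2}e^{-r\Re\kappa(n\sigma_1)}\leqslant\max_{|x|=r}|\vs(x)|\leqslant Cr^{-\frac{d-1}2}e^{-r\Re\kappa(n\sigma_1)} .
\end{equation}

The spinning solitons computed in \cite[Section 6]{BO1} have $a=\frac{1+i}2$ and $\delta=-\frac12$. For these values
\[
2\big(\Re\kappa(\tau)\big)^2=\sqrt{\tfrac12+2\tau^2}+\tfrac12-\tau ,
\]
which is convex with its minimum at $\tau=\frac12$. The angular velocities reported there give the following numbers.
\[
\begin{array}{c|c|c|c|c}
d&\sigma_1&\text{limit of the rates in \cite[Section 6.3]{BO1}}&\ms=\Re\kappa(\sigma_1)&\Re\kappa(-\sigma_1)\\\hline
2&1.0286&0.6036&0.7378&1.2542\\
3&0.6888&0.4714&0.7124&1.0937
\end{array}
\]
If a profile has the vortex symmetry $\vs(e^{tS}x)=e^{-i\sigma_1t}\vs(x)$, then only $\tau=-\sigma_1$ occurs in \eqref{eq:tail}. Its exact rate is then the number in the last column.

We close with two observations on the computations in \cite{BO1}; they are not used in any proof. First, the initial data for the solitons have the form of a vortex with this orientation. For an exact vortex, the rotational eigenfunction is $\langle Sx,\nabla\vs\rangle=-i\sigma_1\vs$. Table 1 of \cite{BO1} lists its measured rates as $0.5713$ for $d=2$ and $0.5387$ for $d=3$, and the accompanying plots use decimal logarithms. At the midpoints $r=9$ and $r=7$ of the fitting intervals, the decimal logarithm of the bound in \eqref{eq:gl} decreases at the rate
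\[
\frac1{\log10}\Big(\Re\kappa(-\sigma_1)+\frac{d-1}{2r}\Big)\approx0.569\quad\text{and}\quad0.537,
\]
respectively. This suggests that the tabulated values are slopes in base $10$. It would also explain why the measured value for $d=2$ lies below the proven bound $0.6036$.

Second, the same table lists four pairs of eigenvalues with $\Re\lambda<-\frac12$, whose eigenfunctions were seen to decay although no theorem covered them. All of these values lie outside $\Sigma$, which is the range of Theorem \ref{thm:eig}.

\end{document}
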